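\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{es}[teor]{Example}
\newtheorem{rmk}[teor]{Remark}

\title[The quaternionic Monge--Amp\`ere equation on LCHK manifolds]{The quaternionic Monge--Amp\`ere equation on locally conformally hyperk\"ahler manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gentili and Vezzoni on the solvability of the quaternionic Monge--Amp\`ere equation on compact locally conformally hyperk\"ahler manifolds. The Laplacian and $C^0$ estimates are obtained by comparison with powers of the local conformal factor. The argument uses no inequality between third derivatives, no previously known $C^0$ estimate, and no HKT assumption on the background metric.
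\end{abstract}

\maketitle

\section{Introduction}
The hypercomplex counterpart of the Calabi problem was formulated by Alesker and Verbitsky in \cite{AV10}. Let $(M^{4n},I,J,K,g)$ be a compact hyperhermitian manifold with associated $(2,0)$-form $\Omega$, and let $F\in C^\infty(M)$. One looks for $\phi\in C^\infty(M)$ and $b\in\R$ solving the {\em quaternionic Monge--Amp\`ere equation}
\begin{equation}\label{CY}
(\Omega+\partial\partial_J\phi)^n=\e^{F+b}\,\Omega^n\,,\quad \Omega+\partial\partial_J\phi>0\,,\quad \sup_M\phi=0\,.
\end{equation}
The case of main geometric interest is when $g$ is HKT, i.e.\ $\partial\Omega=0$. Solutions always satisfy a $C^0$ estimate \cite{AS17,Sro20,Sro24}, and the higher order estimates reduce to a bound on the Laplacian \cite{BGV23}. This bound is the real difficulty. It was obtained by Alesker \cite{Ale13} in the presence of a flat hyperk\"ahler metric and by Dinew and Sroka \cite{DS23} on all hyperk\"ahler manifolds; shorter arguments for the latter case are in \cite{BGV23,GV25}. Recently Gentili and Vezzoni \cite[Theorem 1.1]{GV26} solved \eqref{CY} for HKT metrics on locally conformally hyperk\"ahler (LCHK) manifolds.

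\medskip
The purpose of this note is to give a simpler proof of their theorem. Since the HKT condition is never used, we leave it out of the statement.

\begin{teor}\label{main}
Let $(M,I,J,K,g)$ be a compact hyperhermitian manifold such that $(I,J,K)$ is compatible with some LCHK metric $\tilde g$. Then, for every $F\in C^\infty(M)$, equation \eqref{CY} has a smooth solution $(\phi,b)$.
\end{teor}

The proof is organized as follows.\\
Write locally $\tilde g=\e^f\hat g$ with $\hat g$ hyperk\"ahler. Let $g_\phi$ be the metric defined by a solution and let $L$ be the linearized operator. In \cite{GV26} the maximum principle is applied to $\log\tr_{\tilde g}g_\phi-\log(1+\|\phi\|_{C^0}+\phi)$. This produces a mixed term in the gradients of $f$ and of the trace, which is absorbed by a delicate inequality between third derivatives \cite[Proposition 3.2]{GV26}, modelled on one of Alesker. We use instead the test function
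\[
\e^{-f}\big(\Delta_{\hat g}\phi+\e^{f-A\phi}\big)\,,
\]
and regard it as a quotient. For $A$ large the numerator is a strict subsolution of $L$ wherever $g_\phi$ has a very small eigenvalue, while the denominator $\e^f$ is a supersolution. So $g_\phi$ is controlled at a maximum point. No mixed term has to be estimated, and the third order terms are simply discarded.

The same comparison makes the general $C^0$ estimate unnecessary. If $\tilde g$ is not globally conformally hyperk\"ahler, then $\e^{f/2}$ is a {\em strict} supersolution, and comparing it with $|d\phi|_{\hat g}$ bounds the gradient at once. In the remaining case the $C^0$ bound follows by interpolation.

\medskip
Several ingredients come from earlier work. The use of a gauge with parallel Lee form and the inequality $L\e^f\leq0$ are taken from \cite[Lemma 3.1]{GV26}. The cancellation of the curvature terms for hyperk\"ahler metrics, and the test function $\tr_{\hat g}g_\phi-A\phi$ in that case, are in \cite[Section 4]{BGV23}; see also \cite{DS23,GV25}. These facts are reproved below in a few lines. Dividing by a positive supersolution is a classical device \cite{PW67}, and exponentials of the potential are a familiar way of absorbing first order terms in Hermitian geometry, see e.g.\ \cite{GL10}. Besides linear elliptic theory, we quote only two results, both also needed in \cite{GV26}: an Evans--Krylov estimate and Gauduchon's theorem (Theorems \ref{EK} and \ref{Gau}). The results of \cite{GV26} on the HKT--Ricci flow are not considered here.

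\bigskip
\noindent{\bf Notation.} Manifolds are connected. All indices, traces and determinants are real, and repeated indices are summed. For a metric $h$ and a symmetric $2$-tensor $\beta$ we write $\tr_h\beta=h^{ab}\beta_{ab}$, where $(h^{ab})$ is the inverse of $(h_{ab})$.

\section{Preliminaries}
Let $(M^{4n},I,J,K)$ be a hypercomplex manifold, so that $IJ=-JI=K$. We denote by $\nabla$ the Obata connection, the unique torsion-free connection preserving $I,J,K$ \cite{Oba56}. A Riemannian metric $g$ is {\em hyperhermitian} if $I,J,K$ are $g$-orthogonal, and then $\Omega=g(J\cdot,\cdot)+ig(K\cdot,\cdot)$ has type $(2,0)$ with respect to $I$. Two hyperhermitian metrics can be simultaneously diagonalized at a point by a basis of the form $\{e_i,Ie_i,Je_i,Ke_i\}_{i=1}^n$. In particular, the eigenvalues of one with respect to the other occur in groups of four.

For a symmetric $2$-tensor $\beta$ set
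\[
P\beta:=\tfrac14\big(\beta+\beta(I\cdot,I\cdot)+\beta(J\cdot,J\cdot)+\beta(K\cdot,K\cdot)\big)\,.
\]
The operator $P$ commutes with $\nabla$, and
\begin{equation}\label{trP}
\tr_hP\beta=\tr_h\beta\quad\mbox{for every hyperhermitian metric }h\,.
\end{equation}
Recall that $\partial_J=J^{-1}\bar\partial J$. For a real vector $v$ and $Z=\frac12(v-iIv)$ we have $\Omega(Z,J\bar Z)=g(v,v)$ and
\[
\partial\partial_J\phi(Z,J\bar Z)=\nabla^2\phi(Z,\bar Z)+\nabla^2\phi(JZ,J\bar Z)=(P\nabla^2\phi)(v,v)\,.
\]
Hence $\Omega+\partial\partial_J\phi$ corresponds to the tensor
\[
g_\phi:=g+P\nabla^2\phi\,,
\]
and its positivity means $g_\phi>0$. If $\mu_1,\dots,\mu_n$ are the quadruple eigenvalues of $g_\phi$ with respect to $g$, then $(\Omega+\partial\partial_J\phi)^n=\mu_1\cdots\mu_n\,\Omega^n$. Therefore \eqref{CY} is equivalent to
\begin{equation}\label{real}
\log\det(g^{-1}g_\phi)=4(F+b)\,,\quad g_\phi>0\,,\quad\sup_M\phi=0\,.
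\end{equation}
The general Evans--Krylov theorem \cite[Theorem 1.2]{TWWY15} applies to this equation and gives the following statement; see \cite[Theorem 3.1]{BGV23}.

\begin{teor}\label{EK}
Let $(M,I,J,K,g)$ be a compact hyperhermitian manifold and let $(\phi,b)$ be a smooth solution of \eqref{CY} such that $\|F\|_{C^2}$, $\|\phi\|_{C^0}$ and $\tr_gg_\phi$ are at most $\Lambda$. Then $\|\phi\|_{C^{2,\alpha}}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $(M,I,J,K,g)$ and $\Lambda$.
\end{teor}

\medskip
We now turn to LCHK metrics. A hyperhermitian metric $\tilde g$ is LCHK if near every point
\[
\tilde g=\e^f\hat g\,,\qquad \hat g\mbox{ hyperk\"ahler}\,.
\]
The Levi-Civita connection of $\hat g$ is then $\nabla$. The differentials $df$ patch together to a global $1$-form $\theta$, the {\em Lee form}. We are free to add a constant to $f$, so we can make $f$ vanish at any prescribed point. The following result is classical, see \cite{Gau95,OPS03}.

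\begin{teor}[Gauduchon]\label{Gau}
Every LCHK metric on a compact manifold is conformal to one whose Lee form is parallel (possibly zero) with respect to its own Levi-Civita connection.
\end{teor}

From now on $\tilde g$ has parallel Lee form, so that $\kappa:=\frac12|\theta|^2_{\tilde g}$ is a non-negative constant. By the conformal change formula, the Hessian of $f$ with respect to $\tilde g$ is $\nabla^2f-\theta\otimes\theta+\kappa\tilde g$. Thus
\begin{equation}\label{Hess}
\nabla^2f=\theta\otimes\theta-\kappa\,\tilde g\,.
\end{equation}
In the next two lemmas $h$ is any hyperhermitian metric and
\begin{equation}\label{LT}
L:=h^{ab}\nabla_a\nabla_b\,,\qquad T:=\tr_h\tilde g\,.
\end{equation}

\begin{lem}\label{super}
We have
\[
Lf\geq-\kappa T\,,\qquad L\e^f\leq0\,,\qquad L\e^{f/2}\leq-\frac{\kappa}{8}\,T\,\e^{f/2}\,.
\]
\end{lem}
\begin{proof}
Tracing \eqref{Hess} gives $Lf=|\theta|_h^2-\kappa T$, whence the first inequality. The eigenvalues of $\tilde g$ with respect to $h$ are positive, occur in groups of four and add up to $T$. So each is at most $T/4$, and $|\theta|^2_h\leq\frac14T|\theta|^2_{\tilde g}=\frac12\kappa T$. For $s>0$ we get
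\[
\e^{-sf}L\e^{sf}=s\big((1+s)|\theta|_h^2-\kappa T\big)\leq-\tfrac12s(1-s)\,\kappa T\,.
\]
Take $s=1$ and $s=\frac12$.
\end{proof}

\begin{es}
On a quaternionic Hopf manifold we can take $\tilde g=|q|^{-2}g_{\rm Eu}$ and $\e^f=|q|^{-2}$. Here the lemma expresses the quaternionic plurisubharmonicity of $-|q|^{-2}$ and the strict one of $-|q|^{-1}$ on $\mathbb H^n\setminus\{0\}$.
\end{es}

Below, $\nabla^c:=\hat g^{cd}\nabla_d$, and $\Delta:=\nabla^c\nabla_c$ is the Laplacian of $\hat g$, acting on tensors.

\begin{lem}\label{comm}
For every smooth function $\psi$,
\[
L\nabla_c\psi=h^{ab}\nabla_c\nabla_a\nabla_b\psi\,,\qquad L\Delta\psi=h^{ab}\Delta\nabla_a\nabla_b\psi\,.
\]
\end{lem}
\begin{proof}
Let $R$ be the curvature of $\hat g$, with $R(\partial_c,\partial_a)\partial_b=R_{cab}{}^d\partial_d$. Since $R(X,Y)$ commutes with $I$, the first Bianchi identity gives
\[
R(Y,X)X+R(Y,IX)IX=I\,R(X,IX)Y\,.
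\]
The right-hand side changes sign when $X$ is replaced by $JX$, because $\hat g$ is K\"ahler for $J$ and so $R(JX,IJX)=-R(JX,JIX)=-R(X,IX)$. Hence
\[
R(Y,X)X+R(Y,IX)IX+R(Y,JX)JX+R(Y,KX)KX=0\,.
\]
Summing over an $h$-orthonormal basis $\{e_i,Ie_i,Je_i,Ke_i\}$ we obtain
\begin{equation}\label{hR}
h^{ab}R_{cab}{}^d=0\,.
\end{equation}
In particular $\hat g$ is Ricci-flat. The Ricci identity and its standard consequence for Ricci-flat metrics read
\[
\begin{aligned}
\nabla_c\nabla_a\nabla_b\psi&=\nabla_a\nabla_b\nabla_c\psi-R_{cab}{}^d\,\nabla_d\psi\,,\\
\Delta\nabla_a\nabla_b\psi&=\nabla_a\nabla_b\Delta\psi-2R_{cab}{}^d\,\nabla^c\nabla_d\psi\,.
\end{aligned}
\]
(For the second, apply $\nabla^c$ to the first, use the contracted Bianchi identity $\nabla^cR_{cab}{}^d=0$, and commute $\nabla^c$ past $\nabla_a$ and $\nabla_b$.) Now contract with $h^{ab}$ and use \eqref{hR}.
\end{proof}

\section{Proof of Theorem \ref{main}}
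By Theorem \ref{Gau} and a constant rescaling, we may assume that $\tilde g$ has parallel Lee form and that $\tilde g\leq g$. Let $(\phi,b)$ be a smooth solution of \eqref{real}. Put $h:=g_\phi$ and define $L$ and $T$ by \eqref{LT}. A constant is called {\em uniform} if it depends only on $(M,I,J,K,g,\tilde g)$ and on an upper bound for $\|F\|_{C^2}$. The letter $C$ stands for positive uniform constants.

Evaluating \eqref{real} at a maximum and at a minimum of $\phi$ gives $|b|\leq\|F\|_{C^0}$, hence $\det(\tilde g^{-1}h)\leq C$. Since every eigenvalue of $h$ with respect to $\tilde g$ is at least $1/T$, it follows that
\begin{equation}\label{alg}
T\geq C^{-1}\,,\qquad \tr_{\tilde g}h\leq C\,T^{4n-1}\,.
\end{equation}
Moreover, by \eqref{trP},
\begin{equation}\label{Lphi}
L\phi=4n-\tr_hg\leq4n-T\,.
\end{equation}
The quantity to be estimated is the globally defined function
\[
u:=\tr_{\tilde g}h-\tr_{\tilde g}g=\tr_{\tilde g}\nabla^2\phi=\e^{-f}\Delta\phi\,.
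\]
We begin by differentiating the equation.

\begin{lem}\label{sub}
There is a uniform constant $C_0>0$ with the following property. If $x\in M$ and $f$ is normalized by $f(x)=0$, then at $x$
\[
L\Delta\phi\geq-C_0T\qquad\mbox{and, if $d\phi(x)\neq0$,}\qquad L|d\phi|_{\hat g}\geq-C_0T\,.
\]
\end{lem}
\begin{proof}
Consider the global $1$-form $\eta_c:=g^{ab}\nabla_cg_{ab}+4\nabla_cF$. Differentiating \eqref{real} once and twice, we get
\[
h^{ab}\nabla_ch_{ab}=\eta_c\,,\qquad
h^{ab}\Delta h_{ab}=\nabla^c\eta_c+h^{ap}h^{bq}\,\nabla^ch_{ab}\nabla_ch_{pq}\geq\nabla^c\eta_c\,.
\]
Since $h-g=P\nabla^2\phi$ and $P$ commutes with $\nabla$, Lemma \ref{comm} and \eqref{trP} give
\[
\begin{aligned}
L\nabla_c\phi&=h^{ab}\nabla_c(h-g)_{ab}=\eta_c-h^{ab}\nabla_cg_{ab}\,,\\
L\Delta\phi&=h^{ab}\Delta(h-g)_{ab}\geq\nabla^c\eta_c-h^{ab}\Delta g_{ab}\,.
\end{aligned}
\]
At $x$ we have $\hat g=\tilde g$, and the global tensors $\eta,\nabla\eta,\nabla g,\nabla^2g$ are uniformly bounded with respect to $\tilde g$. So both right-hand sides have norm at most $C(1+T)$, which is at most $C_0T$ by \eqref{alg}. This proves the first inequality. The second follows because Kato's inequality gives $L|d\phi|_{\hat g}\geq-|L\,d\phi|_{\hat g}$ where $d\phi\neq0$.
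\end{proof}

Set $A:=C_0+\kappa+1$. The next proposition is the heart of the proof.

\begin{prop}\label{C2}
We have $\tr_{\tilde g}h\leq C+\e^{A\|\phi\|_{C^0}}$.
\end{prop}
\begin{proof}
Let $m$ be the maximum of $u+\e^{-A\phi}$ on $M$, attained at $x$. Note that $m>0$, since $u\geq0$ at a minimum point of $\phi$. Normalize $f(x)=0$. Near $x$ the function
\[
\Delta\phi+\e^{f-A\phi}-m\,\e^f=\e^f\big(u+\e^{-A\phi}-m\big)
\]
is non-positive, and it vanishes at $x$. As $L\e^f\leq0$, we deduce
\[
L\Delta\phi+L\e^{f-A\phi}\leq m\,L\e^f\leq0\quad\mbox{ at }x\,.
\]
On the other hand $L\e^w\geq\e^wLw$ for every function $w$. By Lemma \ref{super} and \eqref{Lphi},
\[
L\e^{f-A\phi}\geq\e^{-A\phi}\big((A-\kappa)T-4nA\big)\quad\mbox{ at }x\,.
\]
We combine these two inequalities with Lemma \ref{sub} and multiply by $\e^{A\phi}\leq1$, obtaining
\[
0\geq-C_0\,\e^{A\phi}\,T+(A-\kappa)T-4nA\geq T-4nA\quad\mbox{ at }x\,.
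\]
Thus $T(x)\leq4nA$, and \eqref{alg} gives $u(x)\leq C$. Therefore $u\leq m\leq C+\e^{A\|\phi\|_{C^0}}$ on all of $M$.
\end{proof}

At this point one could invoke the $C^0$ estimate of \cite{AS17,Sro24}. In our setting it can be read off from the same lemmas.

\begin{prop}\label{C0}
We have $\|\phi\|_{C^0}\leq C$.
\end{prop}
\begin{proof}
Assume first $\kappa>0$. Let $m$ be the maximum of $|d\phi|_{\tilde g}=\e^{-f/2}|d\phi|_{\hat g}$, attained at $x$, and normalize $f(x)=0$. If $m>0$, then $|d\phi|_{\hat g}-m\,\e^{f/2}$ is smooth near $x$ and has a local maximum there. Lemmas \ref{sub} and \ref{super} give
\[
-C_0T\leq L|d\phi|_{\hat g}\leq m\,L\e^{f/2}\leq-\frac{m\kappa}{8}\,T\quad\mbox{ at }x\,.
\]
Hence $|d\phi|_{\tilde g}\leq8C_0/\kappa$ on $M$, and the claim follows from $\sup_M\phi=0$.

If $\kappa=0$, then $\tilde g$ is hyperk\"ahler, so we can take $f=0$ and $u=\Delta\phi$ globally. At a maximum point of $u-A\phi$, Lemma \ref{sub} and \eqref{Lphi} give $0\geq-C_0T+A(T-4n)=T-4nA$. So $u\leq C$ at that point by \eqref{alg}, and on $M$
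\[
-C\leq-\tr_{\tilde g}g\leq u\leq C+A\|\phi\|_{C^0}\,.
\]
The lower bound and $\int_Mu\,d\mu_{\tilde g}=0$ imply $\|u\|_{L^1}\leq C$. Fix $p>2n$. The $L^p$ estimate for $\Delta$ and the embedding $W^{2,p}\subset C^0$ yield
\[
\|\phi\|_{C^0}=\sup_M\phi-\inf_M\phi\leq C\|u\|_{L^p}\leq C\|u\|_{L^1}^{1/p}\|u\|_{C^0}^{1-1/p}\leq C\big(1+\|\phi\|_{C^0}\big)^{1-1/p}\,,
\]
which bounds $\|\phi\|_{C^0}$.
\end{proof}

We conclude by the continuity method, as in \cite{Yau78}. Let $S$ be the set of $t\in[0,1]$ for which \eqref{real}, with $F$ replaced by $tF$, has a smooth solution $(\phi_t,b_t)$. Taking $\phi_0=0$ and $b_0=0$ shows that $0\in S$.

The set $S$ is open. Indeed, the differential at a solution of the map $(\phi,b)\mapsto\log\det(g^{-1}g_\phi)-4b$, from an open subset of $C^{2,\alpha}\times\R$ to $C^{0,\alpha}$, is $(\psi,c)\mapsto L\psi-4c$. The elliptic operator $L$ has index zero. By the maximum principle its kernel consists of the constants and its range does not contain $1$. So the differential is surjective, and the implicit function theorem provides solutions for nearby $t$. They are smooth by Schauder theory, and we normalize them by subtracting their supremum.

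The set $S$ is closed. Indeed, for $t\in S$, Propositions \ref{C2} and \ref{C0} bound $\|\phi_t\|_{C^0}$ and $\tr_gg_{\phi_t}\leq\tr_{\tilde g}g_{\phi_t}$ independently of $t$. Since $|b_t|\leq\|F\|_{C^0}$, the equation then gives $g_{\phi_t}\geq C^{-1}g$. Theorem \ref{EK} and the Schauder estimates bound $\phi_t$ in every $C^k$ norm, so we can pass to the limit along subsequences.

Hence $1\in S$, and Theorem \ref{main} is proved.\qed

\begin{rmk}
The LCHK hypothesis enters twice: the local hyperk\"ahler metrics give Lemma \ref{comm}, and the parallel Lee form gives the supersolutions of Lemma \ref{super}. The argument therefore does not settle the solvability of \eqref{CY} on a general compact HKT manifold.
\end{rmk}

\end{document}
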